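# Interface tension and asymptotic critical line of the Ashkin–Teller antiferromagnet on the triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the triangular-lattice Ashkin–Teller (AT) model analytically near the point $(J=-\infty,\,K=0)$, where simulations place the end of its critical line. At $J=-\infty$, with the four-spin coupling acting along one lattice direction, we solve the model by Bethe ansatz. The tension of a $\sigma\tau$ domain wall is positive for every positive coupling. A one-loop lattice calculation carries this solution over to the isotropic model. There the tension vanishes as $A\sqrt K\exp[-\pi/(8\sqrt3K)]$, with $A=4.335\ldots$ given in closed form. At finite $J$ the critical line approaches its end as $K_c\simeq\pi/(16\sqrt3|J|)$. We also obtain the logarithmic correction to this law and compare with published Monte Carlo data. The derivations use the Bethe ansatz and the renormalization group in their usual form and are not mathematically rigorous.

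## I. INTRODUCTION

The AT model [1] consists of two Ising layers $\sigma,\tau$ joined by a four-spin interaction. On the triangular lattice we write its reduced Hamiltonian as

$$
\mathcal H=-\sum_{\langle xy\rangle}\left[J(\sigma_x\sigma_y+\tau_x\tau_y)+K_j\,\sigma_x\sigma_y\tau_x\tau_y\right],\tag{1}
$$

where $j=1,2,3$ is the direction of the bond. The usual, isotropic model has $K_j=K$. For $J<0$ each layer is frustrated, and an isolated layer is critical only at $J=-\infty$ [2].

Lv, Deng and Chen [3] simulated the isotropic model in this region. They located four points on an Ising line along which $\sigma\tau$ orders, and found that the line ends at $K_c=-0.0001(6)$ for $J=-\infty$. They conjectured that the end point is of Berezinskii–Kosterlitz–Thouless (BKT) type, without logarithmic corrections.

The closest later work is that of Wilkins and Powell [4]. They observed that the relative height of two free dimer layers has exactly the critical BKT stiffness, which explains why $K_c=0$ at $J=-\infty$. Their height theory rests on symmetry and leaves the coefficients of the interaction undetermined. The loops at $K=0$ are double-dimer loops, for which conformal invariance and convergence to $\mathrm{CLE}_4$ have been established on the square lattice [5]. To our knowledge, neither the constants in the essential singularity nor the form of the critical line at large $|J|$ has been obtained.

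Here we derive both. Let $M$ be the free energy per unit length of a $\sigma\tau$ domain wall, with the triangular lattice spacing set to 1. For the isotropic model at $J=-\infty$ and $K\to0^+$,

$$
M\simeq\frac{4\cdot3^{3/4}}{\pi}\,e^{\frac14+\frac{\pi}{12\sqrt3}}\,\sqrt K\,\exp\!\left(-\frac{\pi}{8\sqrt3\,K}\right),\tag{2}
$$

in the sense that the ratio of the two sides tends to 1. For $J\to-\infty$ the critical line obeys

$$
2|J|=\frac1g-\frac14\ln g+C+O(g\ln g),\qquad g=\frac{8\sqrt3}{\pi}K_c .\tag{3}
$$

Equation (2) has no free parameter. The constant $C$ in Eq. (3) is not calculated here. Our strategy is to combine an exact solution with a one-loop comparison of scales, as was done for the exact mass gaps of sigma models [6].

Section II gives the dimer, fermion and height forms of the model. Section III solves the case $K_2=K_3=0$, and Sec. IV connects it to general $K_j$. Section V derives the critical line and the finite-size behavior. Section VI states the assumptions and what remains open.

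## II. MODEL AND EXACT MAPPING

### A. Dimers and fermions

In layer $a=1,2$, put a dimer on the honeycomb edge $e$ ($n_e^a=1$) if the two spins that it separates are parallel. Each triangle then carries one or three dimers. A triangle with three is a defect and has relative weight $e^{2J}$. At $J=-\infty$ there are no defects, and each layer is a dimer covering [7].

The four-spin product equals $(2n_e^1-1)(2n_e^2-1)$. Up to a common factor, an edge of direction $j$ therefore has weight $t_j=e^{-2K_j}$ if it is covered in exactly one layer, and weight 1 otherwise. The singly covered edges are the $\sigma\tau$ domain walls. They are the loops of the loop-dimer model of Ref. [3].

We use the notation

$$
\begin{gathered}
\lambda_j=4K_j,\qquad c_j=1-e^{-\lambda_j},\qquad \lambda=\lambda_1+\lambda_2+\lambda_3,\\
\eta=\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1,\qquad g=\frac{2\lambda}{\sqrt3\,\pi}.
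\end{gathered}\tag{4}
$$

In the isotropic case $g=8\sqrt3K/\pi$.

For an edge $e$ with black end $b$ and white end $w$, let $\nu_e^a=\bar\psi_b^a\psi_w^a$ be a Grassmann bilinear. Since $t_j^2+c_j=1$, the partition sum at $J=-\infty$ is

$$
\mathcal Z=\int D\bar\psi\,D\psi\;\exp\sum_e\left[t_j(\nu_e^1+\nu_e^2)+c_j\,\nu_e^1\nu_e^2\right].\tag{5}
$$

The quartic term is a product of two layer singlets. The action is thus invariant under SU(2) rotations of the layer index, for all $K_j$.

### B. Heights

The long-distance correlations of one free layer [7,8] are those of a height $h$ with action $\frac\pi2\int|\nabla h|^2$, through

$$
n_e-\tfrac13\simeq\hat e_j\cdot\nabla h+\frac1\pi\cos(2\pi h+\varphi_e).\tag{6}
$$

Here the $\hat e_j$ are unit vectors at $120^\circ$ to each other, and $\varphi_e$ is a lattice phase. The normalization is $\langle e^{2\pi ih(r)}e^{-2\pi ih(0)}\rangle=r^{-2}$.

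Insert Eq. (6) in the interaction $\sum_e\lambda_jn_e^1n_e^2$, drop the oscillating terms, and divide by the cell area $\sqrt3/2$. With $h_\pm=h_1\pm h_2$, this gives to first order

$$
S=\int\left[\frac\pi4\kappa_+|\nabla h_+|^2+\frac\pi4\kappa_-|\nabla h_-|^2-\frac g{2\pi}\cos2\pi h_-\right],\qquad \kappa_\pm=1\mp\frac g2 .\tag{7}
$$

Unequal $K_j$ also shift the mean tilt and shear the metric by $O(\lambda_j)$.

The field $h_+$ remains free. The SU(2) symmetry keeps the two couplings of $h_-$ equal under renormalization. At length scale $e^\ell$ they flow according to the known equation [9]

$$
\frac{dg(\ell)}{d\ell}=g(\ell)^2-\tfrac12g(\ell)^3+\cdots .\tag{8}
$$

For $g>0$ the flow generates the scale

$$
M\simeq\text{const}\times q\,\sqrt{g_q}\;e^{-1/g_q},\tag{9}
$$

where $g_q\ll1$ is the running coupling at momentum $q$. Once the definition of $g_q$ is fixed, the constant is the same for all lattice models with this continuum limit. We can therefore determine it from one solvable case.

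## III. BETHE ANSATZ

In this section $J=-\infty$, $K_1>0$ and $K_2=K_3=0$. Thus $\lambda=4K_1$ and $c\equiv c_1\in(0,1)$.

### A. Transfer matrix

Take direction 1 to be horizontal. In each layer, place a particle on every horizontal bond with antiparallel spins. Continue it to the next row through the slanted bonds with parallel spins. The resulting paths do not meet, and in skew coordinates they step from $x$ to $x$ or $x+1$ [7].

Nonintersecting paths propagate as free fermions. A state of $N=N_1+N_2$ particles is thus an antisymmetric function $\Psi(x_1,\dots,x_N)$ with values in $(\mathbb C^2)^{\otimes N}$. Up to a constant, the transfer matrix is

$$
T\Psi=e^{-\lambda N/2}\,e^{\lambda D}\prod_{i=1}^N(1+S_i)\,\Psi .\tag{10}
$$

Here $S_i$ replaces $x_i$ by $x_i-1$, and $D$ counts the sites occupied in both layers.

On the region $x_1\le\dots\le x_N$ we set

$$
\Psi=\phi=\sum_PA_P\exp\Big(i\sum_m k_{P_m}x_m\Big).
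$$

On a plane wave, $1+S$ acts as $1/u$, where

$$
u=\tfrac12+i\xi,\qquad \xi=\tfrac12\tan(k/2).\tag{11}
$$

The candidate eigenvalue is therefore $\prod_ie^{-\lambda/2}/u_i$.

A shift cannot reverse the order of particles on different sites, and no site holds more than two particles. We only need to examine a coincident pair $x_i=x_{i+1}$. Antisymmetry requires the triplet part of $\phi$ to vanish there, and this also satisfies the triplet part of the eigenvalue equation.

In the singlet part, the shift $S_{i+1}$ alone leaves the ordered region, and antisymmetry replaces it by $S_i$. The eigenvalue equation holds if

$$
e^\lambda(1+2S_i+S_iS_{i+1})\phi=(1+S_i)(1+S_{i+1})\phi ,
$$

that is, if

$$
(S_i-S_{i+1})\phi=-c\,(1+S_i)(1+S_{i+1})\phi\qquad\text{at }x_i=x_{i+1}.\tag{12}
$$

These conditions are imposed identically in the other coordinates. They therefore also cover configurations with several pairs.

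On plane waves,

$$
\frac{S_i-S_{i+1}}{(1+S_i)(1+S_{i+1})}=u_{i+1}-u_i=i(\xi_{i+1}-\xi_i).
$$

Hence Eq. (12) relates the amplitudes $A_P$ exactly as does the condition $(\partial_{i+1}-\partial_i)\phi=-c\phi$ of the attractive $\delta$-function Fermi gas, with $\xi$ in place of the momentum. The nested ansatz of Gaudin and Yang [10] applies unchanged.

The bosonic version of Eq. (12), with the variable $\tan(k/2)$, was found by Brunet for the log-gamma polymer [11]. Kardar applied the continuum nested ansatz to replicated line arrays [12]. Bethe equations of the form below also govern a chain with correlated hopping, whose attractive regime was analyzed by Bedürftig and Frahm [13].

### B. Interface tension

As in the Fermi gas, we take the leading states to consist of bound pairs $\xi=\Lambda_\alpha\pm ic/2$ and unpaired real roots $\xi_m$. Write $\theta_w(x)=2\arctan(x/w)$. On a ring of $L$ sites the Bethe equations are

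$$
\begin{aligned}
L\left[\theta_{\frac{1-c}2}+\theta_{\frac{1+c}2}\right](\Lambda_\alpha)&=2\pi I_\alpha+\sum_\beta\theta_c(\Lambda_\alpha-\Lambda_\beta)+\sum_m\theta_{c/2}(\Lambda_\alpha-\xi_m),\\
L\,\theta_{1/2}(\xi_m)&=2\pi I'_m+\sum_\beta\theta_{c/2}(\xi_m-\Lambda_\beta),
\end{aligned}\tag{13}
$$

with integer or half-integer $I_\alpha,I'_m$. The largest eigenvalue corresponds to a sea of pairs. Each unpaired root raises $N_1-N_2$ by one, and so adds one $\sigma\tau$ wall along the transfer direction.

Define

$$
a_w(x)=\frac{w}{\pi(x^2+w^2)},\qquad E(x)=\frac12\ln\!\left[x^2+\frac{(1-c)^2}4\right]+\frac\lambda2 .
$$

Convolution with $a_w$ turns $\ln(x^2+v^2)$ into $\ln[x^2+(v+w)^2]$. Therefore an unpaired root contributes $a_{c/2}*E$ to $-\ln|T|$, and a pair contributes $E+a_c*E$.

Including the shift of the sea through Eq. (13) gives the dressed energies of a pair and of an unpaired root:

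$$
\epsilon=E+a_c*(E-\epsilon^-),\qquad \epsilon_1=a_{c/2}*(E-\epsilon^-).\tag{14}
$$

Here $\epsilon^-=\min(\epsilon,0)$, and we also write $\epsilon^+=\max(\epsilon,0)$. Substituting $\epsilon^-=\epsilon-\epsilon^+$ and using $\hat a_w(\omega)=e^{-w|\omega|}$ gives

$$
\epsilon=E+R*\epsilon^+,\qquad \epsilon_1=s*\epsilon^+,\tag{15}
$$

where

$$
s(x)=\frac1{2c\cosh(\pi x/c)},\qquad R=s*a_{c/2},\qquad \hat R(\omega)=\frac1{1+e^{c|\omega|}} .
$$

The kernel $R$ is positive and has integral $1/2$. The first equation in (15) is thus a contraction on functions with $\epsilon-2E$ bounded, and it has a unique solution.

Both kernels are even and decrease with $|x|$, while $E$ increases with $|x|$ without bound. Iteration shows that $\epsilon$ and $\epsilon_1$ also increase with $|x|$. The sea is therefore an interval $[-B,B]$ with $B<\infty$. It is not empty: otherwise Eq. (14) would give $\epsilon(0)=\ln[(1+c)/4]<0$, a contradiction.

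The cheapest wall has $\xi=0$, and the rows are a distance $\sqrt3/2$ apart. We obtain

$$
M=\frac2{\sqrt3}\,\epsilon_1(0)=\frac{2}{\sqrt3\,c}\int_B^\infty\frac{\epsilon(x)\,dx}{\cosh(\pi x/c)}>0 .\tag{16}
$$

The tension is positive for every $K_1>0$.

### C. Weak coupling

To evaluate Eq. (16) for $c\to0$ we need $B$ through order $c$. We match an outer expansion to a boundary layer at the edge of the sea, following the method used for the Fermi gas [14].

*Outer region.* At leading order, $\epsilon=e_0\equiv\frac12\ln(x^2+\frac14)$ inside the sea, whose edge is at $\xi_0=\sqrt3/2$. For $x-\xi_0\gg c$, Eq. (14) gives

$$
\epsilon(x)=2e_0(x)+c+\frac c\pi\int_{-\xi_0}^{\xi_0}\frac{|e_0(y)|\,dy}{(x-y)^2}+o(c).
$$

After integration by parts, the integral equals

$$
\frac{1}{x^2+\frac14}\left[x\ln\frac{x+\xi_0}{x-\xi_0}-\frac\pi3\right].
$$

Close to the edge we therefore have

$$
\epsilon\simeq\sqrt3\,(x-\xi_0)+\frac{2c}3+\frac{\sqrt3\,c}{2\pi}\ln\frac{\sqrt3}{x-\xi_0}.\tag{17}
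$$

*Boundary layer.* Put $x=B+cy$ and $\epsilon=\frac{\sqrt3}2c\,f(y)$, so that $f(0)=0$. Differentiate the first equation in (15) and use $E'(B)\to\sqrt3/2$. On $y>0$ this gives the Wiener–Hopf equation $f'=1+R*f'$, with $c=1$ in the kernel and the convolution restricted to $y>0$.

The kernel factorizes as $(1-\hat R)^{-1}=1+e^{-|\omega|}=G(i\omega)G(-i\omega)$, where

$$
G(p)=\frac{\sqrt{2\pi}}{\Gamma(\frac12+\frac p{2\pi})}\left(\frac p{2\pi e}\right)^{p/2\pi}.
$$

The Laplace transform of $f$ is then $\tilde f(p)=G(0)G(p)/p^2$, with $G(0)=\sqrt2$. For small $p$,

$$
\tilde f(p)\simeq\frac2{p^2}+\frac1{\pi p}\left(\ln\frac{2p}{\pi e}+\gamma_E\right),
$$

where $\gamma_E$ is Euler's constant. Hence, for large $y$,

$$
f(y)\simeq2y-\frac1\pi\ln\frac{\pi e\,y}2 .\tag{18}
$$

*Matching.* The linear and logarithmic terms of Eqs. (17) and (18) agree. Equating the constant terms gives

$$
B=\frac{\sqrt3}2-\frac{2c}{3\sqrt3}-\frac c{2\pi}\ln\frac{\sqrt3\,\pi e}{2c}+o(c).\tag{19}
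$$

The integral in Eq. (16) is dominated by the boundary layer, so that $M\simeq2c\,e^{-\pi B/c}\tilde f(\pi)$. We have $\tilde f(\pi)=\sqrt{2\pi/e}/\pi^2$ and $1/c=1/\lambda+\frac12+O(\lambda)$. It follows that

$$
M\simeq\sqrt{\frac{6g}\pi}\,\exp\!\left(-\frac1g-\frac\pi{12\sqrt3}\right),\qquad K_2=K_3=0 .\tag{20}
$$

The exponent and the factor $\sqrt g$ agree with Eqs. (8) and (9), which were not used in this section. As a further check, the same steps with $e_0=x^2-\xi_0^2$ give

$$
\epsilon_1(0)\simeq\frac{4k_F}\pi\sqrt{2k_Fc}\;e^{-\pi k_F/c},\qquad k_F=\xi_0+\frac c\pi .
$$

This is the known gap of the Fermi gas [14].

## IV. MATCHING TO GENERAL COUPLINGS

By Eq. (9), the amplitude of $M$ depends on the running coupling through second order in the $\lambda_j$. We compute this coupling from Eq. (5).

Let $\delta_j$ be the three honeycomb edge vectors. The free kernel $P(k)=\sum_jt_je^{ik\cdot\delta_j}$ vanishes at two points $\pm Q$. At zero coupling, $e^{iQ\cdot\delta_j}\propto\zeta^j$ with $\zeta=e^{2\pi i/3}$. The propagator $\mathcal G(w,b)$ equals $1/3$ on an edge, and it satisfies

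$$
\mathcal G(w,b')\,\mathcal G(w',b)=\tfrac13\delta_{ee'}-\mathrm{Cov}(n_e,n_{e'}).\tag{21}
$$

We define $g_q=2\Gamma_q/(\sqrt3\pi)$. Here $\Gamma_q$ is the one-particle-irreducible amplitude for two fermions in different layers to exchange the momenta $Q$ and $-Q$. It is evaluated at small momentum offsets of size $q$ and averaged over their overall orientation. By SU(2) symmetry, this amplitude determines the whole marginal coupling of $h_-$. It has three contributions.

*(i) Tree and tadpole terms.* The tree amplitude is $\sum_jc_j$. The tadpole changes $t_j$ to $t_j+c_j/3\simeq1-\lambda_j/6$.

Restoring the normalization of the kinetic term divides the amplitude by the Jacobian of $P$ at $Q$. That Jacobian is proportional to the area of the triangle whose sides are the three new weights. To first order, the area changes by a factor $1-\lambda/9$. The contribution is

$$
\lambda-\tfrac12\sum_j\lambda_j^2+\tfrac19\lambda^2 .\tag{22}
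$$

*(ii) Parallel propagators.* Two vertices $e,e'$ joined by $\mathcal G(w,b')^2$ carry no net external phase. The sums over the two edge directions factorize and give $\lambda^2I(q)$. Here $I(q)$ is the Brillouin-zone average of $|P|^{-2}$, cut off by the external momentum.

Near each of the two zeros, $|P(\pm Q+k)|\simeq\frac{\sqrt3}2|k|$. Therefore

$$
I(q)=\frac2{\sqrt3\pi}\ln\frac1q+\text{const}.
$$

This reproduces the first term of Eq. (8). The constant does not depend on the $K_j$, and we will not need it.

*(iii) Antiparallel propagators.* Two vertices of directions $i,j$ joined by $\mathcal G(w,b')\mathcal G(w',b)$ carry the external phase $\zeta^{i-j}$. By Eq. (21) they contribute

$$
\sum_{i,j}\lambda_i\lambda_j\,\zeta^{i-j}\left[\tfrac13\delta_{ij}-\mathcal S_{ij}(q)\right],
$$

where $\mathcal S_{ij}$ is the dimer structure factor per cell. At small $q$, Eq. (6) gives

$$
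\mathcal S_{ij}=\frac2{\sqrt3\pi}(\hat q\cdot\hat e_i)(\hat q\cdot\hat e_j).
$$

Its angular average is $\cos[2\pi(i-j)/3]/(\sqrt3\pi)$. The part removed by the average reflects the shear of the metric. It transforms with spin 2 and cannot enter a scalar coupling at this order. The contribution is

$$
\tfrac13\sum_j\lambda_j^2-\frac1{\sqrt3\pi}\left(\lambda^2-\tfrac32\eta\right).\tag{23}
$$

The only other one-loop vertex contains a closed fermion loop. It joins fermions of the same layer and does not contribute to $\Gamma_q$.

Adding the three terms and using $\sum_j\lambda_j^2=\lambda^2-2\eta$, we find

$$
\Gamma_q=\lambda+\lambda^2\left[I(q)-\frac1{18}-\frac1{\sqrt3\pi}\right]+\eta\left[\frac13+\frac{\sqrt3}{2\pi}\right]+O(\lambda_j^3).\tag{24}
$$

The term $-1/18$ shifts $-1/g_q$ by $-\pi/(12\sqrt3)$. This is the constant that appeared in Eq. (20) by an independent route.

The solvable case has $\eta=0$. At the same $\lambda$, a model with $\eta\ne0$ has $-1/g_q$ larger by

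$$
\frac{\sqrt3\pi}2\left(\frac13+\frac{\sqrt3}{2\pi}\right)\frac\eta{\lambda^2}.
$$

Equations (9) and (20) therefore give, for $K_j\to0$ at fixed ratios with $\lambda>0$,

$$
M\simeq\sqrt{\frac{6g}\pi}\,\exp\left[-\frac1g-\frac\pi{12\sqrt3}+\left(\frac34+\frac\pi{2\sqrt3}\right)\frac\eta{\lambda^2}\right].\tag{25}
$$

The isotropic model has $\eta/\lambda^2=1/3$ and $g=8\sqrt3K/\pi$. Substituting these values gives Eq. (2), or numerically

$$
M\simeq4.335\,\sqrt K\,e^{-0.22672/K}.
$$

## V. RESULTS

From here on $K_j=K$.

### A. Finite $J$

A vortex around which $h_\pm$ wind by $m_\pm$ has scaling dimension $(\kappa_+m_+^2+\kappa_-m_-^2)/8$, by Eq. (7). A defect triangle has two extra dimers in one layer, so $|m_+|=|m_-|=2$. Its bare fugacity is $z=e^{2J}$.

While $z$ is small, $\kappa_+=1-g/2$ stays fixed and $\kappa_-=1+g(\ell)/2$ runs. The cosine in Eq. (7) has no diagonal matrix element on this vortex. Hence

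$$
\frac{d\ln z}{d\ell}=2-\frac{\kappa_++\kappa_-}2=1+\frac{g-g(\ell)}4+\cdots .\tag{26}
$$

Equation (8) gives $\int g(\ell)\,d\ell\simeq\ln[g(\ell)/g]$, so that

$$
z(\ell)\propto e^{2J}\,e^{(1+g/4)\ell}\left[\frac g{g(\ell)}\right]^{1/4}.
$$

Stop the flow when $g(\ell)$ reaches a fixed small value. There $e^\ell\propto1/M$, where $M$ denotes the tension at $J=-\infty$, and $e^{g\ell/4}=e^{1/4}[1+O(g\ln g)]$. As $g\to0$, the theory at this scale depends on $J$ and $K$ only through

$$
r=\frac{e^{2J}g^{1/4}}{M}.\tag{27}
$$

The two limits of $r$ lie in different phases.

- For $r\ll1$, the height $h_-$ locks while defects are still dilute. Each defect is the end of two domain walls of tension $M$. Defects are therefore confined, and $\sigma\tau$ is ordered.
- For $r\gg1$, defects proliferate while $g(\ell)$ is still small. The system consists of two weakly coupled paramagnets.

The transition thus occurs at a value $r_c$ that tends to a constant. Taking the logarithm of Eq. (27) and inserting Eq. (2) gives Eq. (3). Solved for the coupling, it reads

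$$
K_c(J)=\frac{\pi}{8\sqrt3}\left[2|J|-\frac14\ln(2|J|)-C+O\!\left(\frac{\ln|J|}{|J|}\right)\right]^{-1}.\tag{28}
$$

The critical line therefore reaches $K=0$ only as $1/|J|$, with $|J|K_c\to\pi/(16\sqrt3)=0.1134$.

This argument does not determine the universality class. The simulations [3] find an Ising transition. An Ising transition also separates the corresponding two phases of the ionic Hubbard chain, whose field theory has the same structure [15].

Table I compares Eq. (3) with the critical points of Ref. [3]. It lists $C_{\rm eff}=2|J|-1/g+\frac14\ln g$, which should approach a constant as $|J|$ grows.

**Table I.** Published critical couplings [3] and the resulting $C_{\rm eff}$.

| $J$ | $-0.2$ | $-0.6$ | $-1$ | $-2$ |
|---|---|---|---|---|
| $K_c$ | 0.25303(2) | 0.18164(2) | 0.12653(2) | 0.06306(3) |
| $g$ | 1.116 | 0.801 | 0.558 | 0.278 |
| $C_{\rm eff}$ | $-0.469$ | $-0.104$ | $0.062$ | $0.085$ |

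Between the last two columns $2|J|$ changes by 2, while $C_{\rm eff}$ changes by 0.02. If $C$ is fixed from the point $J=-2$, Eq. (3) gives $K_c(-1)=0.128$, about 1% above the measured value. It also predicts $K_c(-3)\approx0.041$ and $K_c(-4)\approx0.031$. The neglected term may be of order 0.1 at these couplings, so $C\approx0.1$ is only a rough estimate.

### B. $J\to-\infty$

Two observables measured in Ref. [3] are the susceptibility $\chi_{\sigma\tau}$ and the length $S_1$ of the longest loop. Their logarithmic factors follow from the running scaling dimensions, as in the Heisenberg chain [16].

The uniform part of $\sigma\tau$ is $\cos\pi h_-$. The stiffness contributes $1/(2\kappa_-)\simeq\frac12-\frac g4$ to its dimension. The operator product

$$
\cos2\pi h_-(r)\,\cos\pi h_-(0)\simeq\frac1{2r^2}\cos\pi h_-(0)
$$

contributes a further $-g/2$. The total is $\frac12-\frac34g(\ell)$.

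The operator that marks a point on a loop has $(m_+,m_-)=(0,2)$. Its dimension is $\kappa_-/2=\frac12+\frac14g(\ell)$.

Integrating these dimensions with $g(\ell)=g/(1-g\ell)$ gives, at leading logarithmic order and for $L\ll1/M$ when $K>0$,

$$
\begin{aligned}
\chi_{\sigma\tau}&\propto L\left(1-\frac{8\sqrt3}\pi K\ln L\right)^{-3/2},\\
S_1&\propto L^{3/2}\left(1-\frac{8\sqrt3}\pi K\ln L\right)^{1/4}.
\end{aligned}\tag{29}
$$

The logarithms vanish at $K=0$, as conjectured in Ref. [3]. In the fitting form $a_0+a_1K\ln L+\cdots$ used there, Eq. (29) fixes $a_1/a_0=12\sqrt3/\pi$ for $\chi_{\sigma\tau}$ and $a_1/a_0=-2\sqrt3/\pi$ for $S_1$.

For small $K<0$ the powers of $L$ stay at 1 and $3/2$. The apparent variation of the exponent reported in Ref. [3] is accounted for by the logarithmic factors. For $K\to0^+$, stopping the flow at $L\sim1/M$ gives the order parameter

$$
\langle\sigma\tau\rangle\propto M^{1/2}g^{-3/4}\propto K^{-1/2}\exp\!\left(-\frac{\pi}{16\sqrt3\,K}\right).\tag{30}
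$$

## VI. DISCUSSION

We have determined the essential singularity at the end point of the antiferromagnetic AT critical line, including its amplitude, and the law by which the line approaches that point. For a four-spin coupling along one direction, Eqs. (15) and (16) give the interface tension at all positive couplings.

The results rest on two standard assumptions. The first is that the leading eigenvalues of the transfer matrix are given by the paired Bethe states of Sec. III B. The second is that weak-coupling renormalization holds, so that the solvable and isotropic models share one continuum limit. We have not proved either, and a mathematical proof that the isotropic model orders for every $K>0$ is not given here. For that model, Eq. (2) is an asymptotic statement at small $K$.

The constant $C$ is the one quantity in Eq. (3) that we could not compute. It requires the critical ratio $r_c$ of a field theory with both vortices and a locking potential, for which we know no exact solution. Simulations at $J=-3$ and $-4$ would determine $C$ better. A transfer-matrix measurement of the tension at $J=-\infty$ would test Eq. (2) with no adjustable parameter.
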